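\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}

\title{Julia limiting directions in higher dimensions: the inverse problem and the range of Qiao's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem for Julia limiting directions of quasiregular mappings in $\R^n$, for every $n\geq2$ and every positive order. All non-empty compact subsets of $S^{n-1}$ occur for infinite order, and those occurring for a given finite positive order are exactly the ones with interior points. The necessity comes from a version of Qiao's theorem which gives a spherical cap of limiting directions, of optimal size up to a constant. We show that this theorem fails for order zero. The counterexamples have an unbounded hollow quasi-Fatou component, which answers a question of Nicks and Sixsmith, and their Julia sets differ from the boundaries of their fast escaping sets.
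\end{abstract}

\section{Introduction}

Qiao \cite{Qiao} studied the directions in which the Julia set of a transcendental entire function tends to infinity. He proved that if the lower order $\lambda$ is finite, then they include an arc of length $\min\{2\pi,\pi/\lambda\}$. The inverse problem asks which sets of directions occur. Wang and Yao \cite{WY} obtained every non-empty compact set with functions of infinite order, and certain finite unions of arcs with functions of finite order. Huang, Wang and Yao \cite{HWY} recently did so within the Eremenko--Lyubich class.

Fletcher \cite{F} carried the notion over to quasiregular mappings, using the Julia set $J(f)$ of Bergweiler and Nicks \cite{BN}.

\begin{definition}
Let $f:\R^n\to\R^n$ be quasiregular of transcendental-type. The set $L(f)\subset S^{n-1}$ of \emph{Julia limiting directions} consists of all limits of sequences $x_k/|x_k|$ with $x_k\in J(f)$ and $|x_k|\to\infty$.
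\end{definition}

This set is compact and non-empty. In \cite{F} it is shown that, for $n=3$, finite disjoint unions of closed Jordan domains satisfying a chordarc condition arise from maps of finite order. That paper also gives a minimum modulus criterion for $L(f)=S^{n-1}$.

Fletcher and Steranka \cite{FS} then proved that if $f$ is $K$-quasiregular of finite order $\mu$, some component of $L(f)$ has measure at least $\min\{c_nK^{(2-2n)/n}\mu^{1-n},|S^{n-1}|\}$. They assume that no quasi-Fatou component has all of $\R^n$ as its topological hull. This can fail only if there is an unbounded \emph{hollow} component, that is, one with a bounded complementary component. Whether such components exist was left open by Nicks and Sixsmith \cite{NS17}; see also \cite[Section 10.1]{BR}. Fletcher and Steranka also solved the inverse problem, without control of the order, conditionally on the existence of a map with one limiting direction which is the identity outside a half-beam.

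Here we construct such a map, solve the inverse problem for each positive order, and show that the assumption on quasi-Fatou components is automatic for positive order but cannot be dropped for order zero.

\section{Statement of results}

{\bf Notation:} Throughout, $n\geq2$. We write $x=(\hat x,x_n)$, $\bar x=(\hat x,-x_n)$, $\sigma(x)=x/|x|$ and $\Hp=\{x_n\geq0\}$. Balls and spheres are $B(x,r)$ and $S(x,r)$. A \emph{cap} is a closed ball in the geodesic metric of $S^{n-1}$. The letter $C$ denotes constants depending only on $n$, which may change from line to line. With $M(r,f)=\max_{|x|=r}|f(x)|$, the order $\mu_f$ and lower order $\lambda_f$ are the upper and lower limits of $(n-1)\log\log M(r,f)/\log r$ as $r\to\infty$.

Our first result is the analogue of Qiao's theorem.

\begin{theorem}\label{thm:1}
Let $f:\R^n\to\R^n$ be $K$-quasiregular of transcendental-type with $\lambda_f<\infty$. Suppose that $\mu_f>0$ or, more generally, that $f$ has no unbounded hollow quasi-Fatou component. Then $L(f)$ contains a cap of radius $\min\{\pi,c/\lambda_f\}$, where $c>0$ depends only on $n$ and $K$.
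\end{theorem}

Compared with \cite{FS}, we obtain a cap instead of a component of large measure, we use the lower order, and for $\mu_f>0$ we assume nothing about the dynamics. We do not track the dependence on $K$.

\begin{theorem}\label{thm:2}
Let $E\subset S^{n-1}$ be non-empty and compact, and let $0<\mu\leq\infty$. There is a quasiregular map $f:\R^n\to\R^n$ of transcendental-type with $\mu_f=\mu$ and $L(f)=E$ if and only if $\mu=\infty$ or $E$ has non-empty interior. In that case we can also arrange $\lambda_f=\mu$.

Moreover, if $E$ contains a cap of radius $\arctan\eta$, where $0\leq\eta\leq1$, then there is such a map with $\lambda_f=\mu_f=(n-1)/\eta$ whose dilatation is at most a constant $K_0(n)$.
\end{theorem}

Here $1/0=\infty$. Taking $E$ to be a cap shows that, for $K\geq K_0(n)$, the radius in Theorem \ref{thm:1} is optimal up to the value of $c$.

Without its hypothesis, Theorem \ref{thm:1} would give $L(f)=S^{n-1}$ for all maps of order zero. This is false in every dimension. Below, $A(f)$ is the fast escaping set.

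\begin{theorem}\label{thm:3}
Let $E$ be a proper compact subset of $S^{n-1}$ with non-empty interior. There is a quasiregular map $f:\R^n\to\R^n$ of transcendental-type and order zero with $L(f)=E$. It has an unbounded hollow quasi-Fatou component, and $J(f)\neq\partial A(f)$.
\end{theorem}

Bergweiler, Fletcher and Nicks \cite{BFN} proved $J(f)=\partial A(f)$ when $\log\log M(r,f)/\log\log r\to\infty$, and the general case remained open; see \cite{NS17}. The one part of the inverse problem that we do not settle is which nowhere dense sets, if any, occur for order zero.

Section 3 collects background. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in sections 4, 5 and 6 respectively.

\section{Preliminaries}

\subsection{Quasiregular mappings}

See \cite{Rickman} for the general theory. For a matrix $A$, let $|A|$ and $\ell(A)$ be its largest and smallest singular values. A locally Lipschitz map with $\det f'>0$ and $|f'|/\ell(f')$ bounded almost everywhere is quasiregular. We check this condition by perturbation:
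\begin{equation}\label{eq:pert}
\det A>0,\ |B|\leq\tfrac12\ell(A)\ \Longrightarrow\ \det(A+B)>0,\ \ell(A+B)\geq\tfrac12\ell(A),\ |A+B|\leq2|A|.
\end{equation}
Non-constant quasiregular maps are discrete and open, so they satisfy the maximum principle in any norm. Such a map of $\R^n$ is of \emph{transcendental-type} if it has no limit at infinity. By \cite[Lemma 3.4]{Berg}, it then satisfies
\begin{equation}\label{eq:growth}
\log M(r,f)/\log r\to\infty\qquad(r\to\infty).
\end{equation}

A point lies in the \emph{quasi-Fatou set} $QF(f)$ if it has a neighbourhood $U$ such that $\bigcup_{k\geq1}f^k(U)$ omits a compact set of positive conformal capacity. The complement $J(f)$ is closed, infinite and completely invariant \cite{BN}, and quasiconformal conjugacies respect it. An open set $W$ which is not dense and satisfies $f(W)\subset W$ lies in $QF(f)$.

Fix a large $R$ and let $R_k$ be its $k$th iterate under $r\mapsto M(r,f)$. Then $A(f)$ is the set of $x$ for which there is an $l$ with $|f^{k+l}(x)|\geq R_k$ for all $k$. It is non-empty and its components are unbounded \cite[Theorem 1.2]{BDF}. We use two more results on maps of transcendental-type.

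\begin{theorem}[{\cite[Theorem 1.4]{NS17}, \cite[Theorem 3]{NS18}}]\label{thm:NS}
An unbounded hollow component of $QF(f)$ is completely invariant and meets $A(f)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{F}}]\label{thm:F}
If an open circular cone lies in a component of $QF(f)$ which is not hollow, then $|f(x)|=O(|x|^d)$ along its axis, for some $d$.
\end{theorem}

\subsection{Zorich maps and power maps}

Let $\Lambda$ be the $4$-periodic function equal to $s$ on $[-1,1]$ and to $2-s$ on $[1,3]$. We use the Zorich map
\[Z(y)=e^{y_n}\Big(\Lambda(y_1),\dots,\Lambda(y_{n-1}),\ \big(1-\max_{i<n}|\Lambda(y_i)|\big)\prod_{i<n}\Lambda'(y_i)\Big).\]
It is quasiregular and maps the beam $\{|\hat y|_\infty\leq1\}$ homeomorphically onto $\Hp\setminus\{0\}$. Set
\[\|x\|=|\hat x|_\infty+|x_n|,\qquad S_\delta=\{x:x_n>0,\ |\hat x|_\infty<\delta\|x\|\}\quad(0<\delta\leq1).\]
Then $\|Z(y)\|=e^{y_n}$, and $Z$ maps $\{|\hat y|_\infty<\delta\}$ onto the cone $S_\delta$.

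For odd $m\geq1$, the equations $P_m(Z(y))=Z(my)$ and $P_m(0)=0$ define a power map, as in Mayer \cite{Mayer}. Its dilatation is bounded independently of $m$ and its degree is $m^{n-1}$. We have $P_m(\bar x)=\overline{P_m(x)}$, $P_m(tx)=t^mP_m(x)$ for $t>0$, and
\[\|P_m(x)\|=\|x\|^m,\qquad P_m\circ P_N=P_{mN},\qquad P_m(S_\delta)=S_{m\delta}\quad(m\delta\leq1).\]

\subsection{Non-linear potential theory}

If $f$ is $K$-quasiregular and $v$ is $n$-harmonic, then $v\circ f$ is $\mathcal A$-harmonic, and the ratio of the structure constants is at most $K^2$. The following estimates are standard; see \cite[Chapters 3, 6 and 14]{HKM} and \cite[Chapter VI]{Rickman}. For continuous $u\in W^{1,n}_{loc}$, Gehring's oscillation lemma states that
\begin{equation}\label{eq:osc}
\int_0^r\big(\osc_{S(x,s)}u\big)^n\,\frac{ds}s\leq C\int_{B(x,r)}|\nabla u|^n.
\end{equation}
For $u=\log^+(|f|/a)$ with $a>0$, Caccioppoli's inequality gives
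\begin{equation}\label{eq:cacc}
\int_{B(x,r)}|\nabla u|^n\leq CK^{2n}\sup_{B(x,2r)}u^n.
\end{equation}
If $u=v\circ f$ is positive in $B(x,4r)$, the logarithmic Caccioppoli inequality gives $\int_{B(x,2r)}|\nabla\log u|^n\leq CK^{2n}$. With \eqref{eq:osc} and the maximum and minimum principles, this yields Harnack's inequality in the form
\begin{equation}\label{eq:harnack}
\osc_{B(x,r)}\log u\leq CK^2.
\end{equation}

Finally, let $X$ be compact and of positive capacity, and let $O$ be the unbounded component of $\R^n\setminus X$. There is an $n$-harmonic function $v$ on $O$ such that
\begin{equation}\label{eq:green}
v(z)/\log(3+|z|)\ \text{ lies between two positive constants.}
\end{equation}
Indeed, add $1$ to a Green function of $O\cup\{\infty\}$ with pole at $\infty$. This exists and is bounded away from the pole \cite[Section 3]{Hol}, and its singularity is logarithmic \cite{Serrin}.

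\section{Caps of Julia limiting directions}

In this section, $f$ is $K$-quasiregular of transcendental-type. The idea of applying Harnack's inequality to the iterates comes from \cite{BFN}. Put $\mathcal L(z)=\log\log(3+|z|)$.

\begin{lemma}\label{lem:iter}
If $x,y$ lie in the same component of $QF(f)$, there is $a>1$ such that $|\mathcal L(f^k(x))-\mathcal L(f^k(y))|\leq a^k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Using a finite chain of balls, we may assume that $x,y\in B(x_0,r)$, where the forward images of $B=B(x_0,4r)$ omit a compact set $X$ of positive capacity. If $f^k(B)$ lies in a bounded component of $\R^n\setminus X$, both terms are bounded independently of $k$. Otherwise $f^k(B)\subset O$. Take $v$ as in \eqref{eq:green} and apply \eqref{eq:harnack} to $v\circ f^k$. Since $f^k$ is $K^k$-quasiregular and $\log v-\mathcal L$ is bounded, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:hollow}
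If $f$ has an unbounded hollow quasi-Fatou component $U$, then $\mu_f=0$. If it has no such component and $\xi\in S^{n-1}\setminus L(f)$, then $|f(r\xi)|\leq r^d$ for some $d>0$ and all large $r$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:NS} there is $x\in U\cap A(f)$, and $f(x)\in U$. Lemma \ref{lem:iter} gives $\mathcal L(f^{k+1}(x))\leq\mathcal L(f^k(x))+a^k$. Summing, and using $x\in A(f)$, we find $b>1$ with $\log\log R_k\leq b^k$ for all $k\geq1$. On the other hand, \eqref{eq:growth} says that $\log R_{k+1}/\log R_k\to\infty$. So for $R_k\leq r\leq R_{k+1}$,
\[\frac{\log\log M(r,f)}{\log r}\leq\frac{b^{k+2}}{\log R_k}\to0.\]

For the second statement, $QF(f)$ contains an open circular cone with axis $\{r\xi:r>r_0\}$. The component containing it is unbounded, hence not hollow, and Theorem \ref{thm:F} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:hollow}, in either case there is no unbounded hollow component. Suppose that $0<\epsilon\leq\pi$ and $L(f)$ contains no cap of radius $\epsilon$. We show that $\lambda_f>c/\epsilon$.

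As $L(f)$ is closed, every open spherical ball of radius $\epsilon$ meets its complement. By compactness, some finite set $\Xi\subset S^{n-1}\setminus L(f)$ is $\epsilon$-dense. Choose $d$ with $|f(r\xi)|\leq r^d$ for all $\xi\in\Xi$ and all large $r$.

Let $\tau>2$ be a constant to be chosen, let $r$ be large, and put $r_1=(1+\tau\epsilon)r$ and $u=\log^+(|f|/r_1^d)$. Take $x$ with $|x|=r$ and $|f(x)|=M(r,f)$, and then $\xi\in\Xi$ with $|x-r\xi|\leq\epsilon r$. For $\epsilon r\leq s\leq\tau\epsilon r/2$, the sphere $S(x,s)$ meets the segment $[r\xi,r_1\xi]$, on which $u=0$. Hence $\osc_{S(x,s)}u\geq u(x)$ by the maximum principle. Now \eqref{eq:osc} and \eqref{eq:cacc} give
\[u(x)^n\log(\tau/2)\leq CK^{2n}\sup_{B(0,r_1)}u^n.\]
Fix $\tau=\tau(n,K)$ so large that this forces $\sup_{B(0,r_1)}u\geq2u(x)$. Then, by \eqref{eq:growth},
\[\log M(r_1,f)\geq2\log M(r,f)-d\log r_1\geq\tfrac32\log M(r,f)\]
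for all large $r$. Iterating, $\lambda_f\geq\log(3/2)/\log(1+\tau\epsilon)>c/\epsilon$ with $c=\tau^{-1}\log(3/2)$.
\end{proof}

\section{The inverse problem}

\subsection{A model map in every dimension}

Nicks and Sixsmith \cite[Theorem 5]{NS18} constructed a map of transcendental-type in $\R^3$ which is the identity in a half-space. We give an explicit map of this kind in $\R^n$. The insertion of folds is in the spirit of Bishop's planar construction \cite{Bishop}.

\begin{lemma}\label{lem:model}
There are $\rho=\rho(n)\in(0,1)$ and a locally Lipschitz map $F:\Hp\to\R^n$ with the following properties, where $t=y_n$ and $V=F-\id$.
\begin{enumerate}[(i)]
\item $V=0$ on $\partial\Hp$ and on $\Hp\cap B(0,\rho)$, and $|V(y)|\leq Ce^t$.
\item Almost everywhere, $\det F'>0$ and $e^t/C\leq\ell(F')\leq|F'|\leq Ce^t$.
\item For $t\geq1$, we have $F(te_n)=(e^t-1)e_n$ and $F(y)=Z(y)+R(\hat y)$ with $R$ Lipschitz.
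\item $F_n\geq0$ where $|\hat y|_\infty\leq1$, and $F_n=R_n=0$ where $|\hat y|_\infty\in\{1,5,9,\dots\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>0$ put $a=e^t-1$ and $w=\min\{a,1\}$. Let $\beta_t:\R\to\R$ be the odd piecewise linear function whose positive corners, and values there, are
\[\beta_t(4k+1)=4k+1+a,\qquad\beta_t(4k+1+2w)=4k+1-a\qquad(k=0,1,\dots).\]
Then $e^t/2\leq|\beta_t'|\leq2e^t$ and $|\partial_t\beta_t|\leq Ce^t$, and $\beta_t\to\id$ as $t\to0$. Each interval of linearity is mapped onto an interval $[c-a-b,c+a+b]$, where $c$ and $b$ do not depend on $t$. Here $b=0$ on the decreasing intervals, $b=1$ on $[-1,1]$, and $b=2$ on the others.

Choosing one such interval for each $y_i$, $i<n$, defines a \emph{cell} in $\Hp$. On this cell put
\[Y_i=\beta_t(y_i),\qquad u_i=\frac{Y_i-c_i}{a+b_i}\in[-1,1],\qquad d_i=\max\Big\{a,\frac{a+b_i}{1+b_i}\Big\},\]
\[\kappa=\min\{a,\ d_1(1-|u_1|),\dots,d_{n-1}(1-|u_{n-1}|)\},\qquad F(y)=(Y_1,\dots,Y_{n-1},\varepsilon\kappa),\]
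where $\varepsilon=\pm1$ is the sign of $\prod_i\beta_t'(y_i)$. Since $\kappa=0$ on the walls between cells and $0\leq\kappa\leq a$, the map $F$ is continuous and extends by the identity to $\partial\Hp$. Clearly $|V|\leq Ce^t$.

Regard $\kappa$ as a function of $(Y_1,\dots,Y_{n-1},a)$. Both $d_i/(a+b_i)$ and $\partial_ad_i$ lie in $[1/3,1]$, and
\[\partial_a\big(d_i(1-|u_i|)\big)=(1-|u_i|)\,\partial_ad_i+|u_i|\,\frac{d_i}{a+b_i}.\]
Hence $|\partial\kappa/\partial Y_i|\leq1$ and $1/3\leq\partial_a\kappa\leq1$ almost everywhere. The map $y\mapsto(Y_1,\dots,Y_{n-1},a)$ has triangular derivative, so
\[|F'|\leq Ce^t,\qquad\det F'=e^t\,\partial_a\kappa\prod_i|\beta_t'(y_i)|\geq e^{nt}/C.\]
This gives (ii).

If $a\geq1$, then $w=1$, $d_i=a$ and $u_i=\Lambda(y_i)$. So $F-Z$ has coordinates $c_i+(b_i-1)\Lambda(y_i)$ for $i<n$, and last coordinate $-\varepsilon(1-\max_i|\Lambda(y_i)|)$. It is therefore a Lipschitz function of $\hat y$. The rest of (iii), and (iv), can be read off from the definition.

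Near $0$ we have $F(y)=(e^t\hat y,e^t-1)$, so $V=O(|y|^2)$ and $V'=O(|y|)$. Multiply $V$ by a cut-off function equal to $0$ on $B(0,\rho)$ and to $1$ outside $B(0,2\rho)$, with gradient $O(1/\rho)$. For small $\rho$ this completes (i) and preserves the other properties.
\end{proof}

\subsection{Transplanting the model}

Instead of conjugating $F$, we push $V$ forward as a vector field. This requires no ambient quasiconformal map.

\begin{lemma}\label{lem:trans}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $\Phi:\Hp\to\R^n$ be a smooth, proper, sense-preserving embedding with $|\Phi'|\leq C\ell(\Phi')$ and $|\Phi''|\leq\epsilon_0\ell(\Phi')$. Define
\[G(\Phi(y))=\Phi(y)+\Phi'(y)V(y)\quad(y\in\Hp),\qquad G=\id\ \text{ outside }\Phi(\Hp).\]
Then $G$ is $C$-quasiregular, and $\ell(G'(\Phi(y)))\geq e^{y_n}/C$ almost everywhere.
\end{lemma}

\begin{proof}
The map $G$ is locally Lipschitz because $V=0$ on $\partial\Hp$. We have
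\[(G\circ\Phi)'=\Phi'\big(F'+(\Phi')^{-1}\Phi''(\cdot,V)\big).\]
The second term in the bracket has norm at most $C\epsilon_0e^{y_n}$. Apply Lemma \ref{lem:model}(ii) and \eqref{eq:pert}.
\end{proof}

Let $0\leq\eta\leq1$. With $z=e_n+\epsilon y$, define
\[\Phi(y)=\Big(\frac{|z|^\eta\,\hat z}{|z|+z_n},\ \int_1^{|z|}s^{\eta-1}\,ds\Big).\]
Here $\hat z/(|z|+z_n)$ is the stereographic projection of $\sigma(z)$. So $\Phi$ is a proper embedding of $\Hp$ into $\{x_n\geq0,\ |\hat x|\leq1+\eta x_n\}$. Its derivative is $\epsilon|z|^{\eta-1}$ times a matrix of positive determinant which depends continuously on $(\sigma(z),\eta)$ in a compact set. Also $|\Phi''|\leq C\epsilon^2|z|^{\eta-2}$ and $|z|\geq1$. Thus Lemma \ref{lem:trans} applies for a fixed small $\epsilon=\epsilon(n)\leq1/16$, and gives a map $G$. For $\eta=0$ it is the identity outside a half-cylinder.

At $x=\Phi(y)$ we have $|z|=(1+\eta x_n)^{1/\eta}$, read as $e^{x_n}$ if $\eta=0$. Lemma \ref{lem:model}(i) gives $|G(x)|\leq|x|+Ce^{C|z|}$. Now let $x\to\infty$ along the positive $x_n$-axis, or within bounded distance of a ray whose direction satisfies $|\hat\xi|<\eta\xi_n$. Then $z_n/|z|$ is bounded away from $0$, and Lemma \ref{lem:model}(iii) gives
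\begin{equation}\label{eq:ray}
\liminf\ \log|G(x)|/|z|>0.
\end{equation}
Consequently $G$ is of transcendental-type and $\lambda_G=\mu_G=(n-1)/\eta$.

On the axis, $\Phi(te_n)=\psi(t)e_n$, where $\psi$ is concave, $\psi(0)=0$ and $\psi'(t)=\epsilon(1+\epsilon t)^{\eta-1}$. If $s=\psi(t)\geq1/4$, then $t\geq1/(4\epsilon)\geq4$, and $G(se_n)=\gamma(s)e_n$ with
\[\gamma(s)=s+\psi'(t)(e^t-1-t).\]
This function is strictly increasing, and $\gamma(s)\geq s+1$ because $\psi'(t)\geq1/(5t)$. As $s\to\infty$ we have $\log\gamma(s)\sim t$ and $(\log\gamma)'(s)\sim1/\psi'(t)$. Since $\psi'\leq\epsilon$ and $t\psi'(t)\leq s$, for large $s$ we get
\begin{equation}\label{eq:gamma}
(\log\gamma)'(s)\geq1,\qquad(\log\log\gamma)'(s)\geq1/(2s).
\end{equation}

From now on we conjugate $G$ by the translation through $e_1$. It is then the identity outside the closed convex set
\[\mathcal C=\{x_n\geq0,\ |\hat x-e_1|\leq1+\eta x_n\},\]
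which contains $0$. The limiting directions of $\mathcal C$ form the cap $D=\{|\hat\xi|\leq\eta\xi_n,\ \xi_n>0\}$ of radius $\arctan\eta$. Put
\[\Gamma=\{e_1+se_n:s\geq1\},\qquad I=\{e_1+se_n:1/4<s<1/2\}.\]
Then $G(\Gamma\cup I)\subset\Gamma$, and the dilated segment $5I$ misses $\mathcal C$.

\begin{lemma}\label{lem:axis}
If $f$ is quasiregular of transcendental-type and $f=G$ on $\Gamma$, then $\Gamma\subset J(f)$.
\end{lemma}

\begin{proof}
Otherwise $QF(f)$ contains a segment of $\Gamma$ with parameters $s_0<s_0^*$. Let $s_k,s_k^*$ be their orbits under $\gamma$. After passing to an iterate of the segment, we may assume that $s_0$ is large and $s_0^*-s_0\geq1$. By \eqref{eq:gamma} we have $\gamma'\geq\gamma$, so $s_k^*-s_k\geq s_k$ for $k\geq1$. By \eqref{eq:gamma} again,
\[\log\log s^*_{k+2}-\log\log s_{k+2}\geq\tfrac12(\log s^*_{k+1}-\log s_{k+1})\geq\tfrac12(s_k^*-s_k)\geq\tfrac12s_k.\]
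As $s_k$ grows faster than every geometric sequence, this contradicts Lemma \ref{lem:iter}.
\end{proof}

\subsection{Adding the remaining directions}

Further directions can be added at no cost in growth, by dragging Julia points to infinity with a slow flow.

\begin{lemma}\label{lem:flow}
Let $E\supset D$ be compact in $S^{n-1}$. There is a sense-preserving $C$-bi-Lipschitz map $h:\R^n\to\R^n$ with $|h(x)-x|\leq C$ such that:
\begin{enumerate}[(i)]
\item $h=\id$ on $\Gamma$, and also outside a set whose limiting directions lie in $E$;
\item for each $\xi$ in a dense subset of $E\setminus D$, there is $x\in I$ such that the points $h^{-j}(x)$, $j\geq1$, lie outside $\mathcal C$ and tend to infinity in the direction $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Geodesic polar coordinates about $-e_n$ identify $S^{n-1}\setminus D$ with a bounded open ball $\Delta\subset\R^{n-1}$. Distances in $\Delta$ are at least the spherical ones. Let $\xi_1,\xi_2,\dots$ be distinct and dense in $E\setminus D$. If this list is finite, the induction below simply stops.

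We construct a smooth vector field $Y=\partial_r+T$ on $\R^n\setminus\{0\}$. Here $T$ is tangent to the spheres $S(0,r)$, vanishes on $B(0,10)$, and has support disjoint from $\mathcal C$. For $x\in I$ and $r\geq10$, let $\theta_x(r)\in\Delta$ be the direction of the trajectory of $x$ at radius $r$. The map $x\mapsto\theta_x(r)$ is continuous and injective. Since $\mathcal C$ is convex and contains $0$, the trajectory stays outside $\mathcal C$ from the point $5x$ on.

Suppose that $T$ is defined up to radius $r_k$, and that $x_1,\dots,x_k\in I$ satisfy $\theta_{x_i}(r_k)=\xi_i$. Among $\xi_1,\dots,\xi_k$, let $\xi_i$ be nearest to $\xi_{k+1}$ in $\Delta$, at distance $d_k$. Choose $x_{k+1}$ so near $x_i$ that
\[|\theta_{x_{k+1}}(r)-\theta_{x_i}(r)|\leq2^{-k}\qquad(10\leq r\leq r_k),\]
and such that the segment from $p=\theta_{x_{k+1}}(r_k)$ to $\xi_{k+1}$ misses $\xi_1,\dots,\xi_k$. This is possible. Indeed, for $p$ near $\xi_i$, the segment can only meet $\xi_i$, and does so only if $p$ is on a certain half-line ending at $\xi_i$. An arc having $\xi_i$ as an interior point is not contained in that half-line.

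Take a smooth field $X_k$ with compact support in $\Delta\setminus\{\xi_1,\dots,\xi_k\}$ whose flow carries $p$ along the segment to $\xi_{k+1}$ in unit time. For $r_k\leq r\leq r_{k+1}$, put $T=\chi_k(r)X_k(\theta)$ in polar coordinates. Here $r_{k+1}\geq r_k+1$, and $\chi_k\geq0$ is a bump function of integral $1$ in $(r_k,r_{k+1})$, placed so far out that the support of $T$ misses $\mathcal C$. The induction is started in the same way, with $r_0=10$ and any $x_1\in I$.

The trajectory of $x_k$ is eventually the ray in direction $\xi_k$. For $r_k\leq r\leq r_{k+1}$, every $\theta_{x_l}(r)$ is within $d_k+2^{1-k}$ of $E$. Also $d_k\to0$, since $\Delta$ is bounded. Let $\mathcal T$ be the union of the forward trajectories of the points $5x_k$, and let $W$ be the open set of points outside $\mathcal C$ at distance less than $1$ from $\mathcal T$. All limiting directions of $W$ lie in $E$.

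Fix a smooth $\omega_0\geq0$, with compact support in $B(0,10)\setminus(\Gamma\cup\{0\})$, which equals $|x|\log5$ on $\bigcup_{1\leq s\leq5}sI$. By summing bump functions with small coefficients, we find a smooth $\omega_1\geq0$ which is positive exactly on $W$ and such that $\omega_1Y$ has $C^1$ norm at most $1$. Let $h^{-1}$ be the time-one map of $(\omega_0+\omega_1)Y$. This field has $C^1$ norm at most $C$, which gives the bounds on $h$, and (i) is clear. The point $h^{-1}(x_k)$ lies at or beyond $5x_k$ on its trajectory, along which the field never vanishes. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We begin with the last statement. After a rotation, $D\subset E$. Put $f=G\circ h$. Its dilatation is bounded in terms of $n$. Since $|h(x)-x|\leq C$, it is of transcendental-type with $\lambda_f=\mu_f=(n-1)/\eta$. It is the identity outside a closed set with limiting directions in $E$, so $L(f)\subset E$.

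By Lemma \ref{lem:axis}, $\Gamma\subset J(f)$. For $x$ as in Lemma \ref{lem:flow}(ii), we have $f(h^{-1}(x))=G(x)\in\Gamma$ and $f(h^{-j-1}(x))=h^{-j}(x)$ for $j\geq1$. So all these points lie in $J(f)$, and $E\setminus D\subset L(f)$ because $L(f)$ is closed. If $\eta=0$, then $D=\{e_n\}\subset L(f)$ because of $\Gamma$. If $\eta>0$, then by \eqref{eq:ray} $f$ grows faster than any power along each ray with direction interior to $D$. Proposition \ref{prop:hollow} then gives $D\subset L(f)$. Hence $L(f)=E$.

The case $\eta=0$ settles $\mu=\infty$. If $E$ has non-empty interior, we may take $\eta>0$. Conjugation by $x\mapsto|x|^{\alpha-1}x$ preserves $L(f)$ and multiplies the order and lower order by an arbitrary $\alpha>0$, so every $\mu\in(0,\infty)$ occurs. Conversely, if $0<\mu_f<\infty$, then $L(f)$ has non-empty interior by Theorem \ref{thm:1}.
\end{proof}

\section{Order zero}

As in the hollow examples of \cite{NS17}, which follow Baker's planar construction, our map will be essentially a power map on large rings, each mapped into the next. The new point is to keep a fixed cone in the quasi-Fatou set between the rings.

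\subsection{Interpolation through a thin tube}

The next lemma passes from the identity to a power map, while sending a fixed cone across $\{\|x\|=1\}$ inside a long thin tube. It is essential that the losses are polynomial in $Q$.

\begin{lemma}\label{lem:block}
There are $\delta\in(0,1)$ and $Q^*$, depending only on $n$, such that for each $Q\geq Q^*$ there are an odd $N\in[Q^7,Q^8]$ and a $C$-quasiregular map $g:\R^n\to\R^n$ with the following properties.
\begin{enumerate}[(i)]
\item For $\|x\|\leq Q^{-8}$, $g$ is a positive multiple of the identity and $\|g\|\leq1/e$. For $\|x\|\geq Q^8$, it is a positive multiple of $P_N$ and $\|g\|\geq e$.
\item On $\{x\in S_\delta:\|x\|\geq Q^{-8}\}$, the function $\|g\|$ is at least its value on $\{\|x\|=Q^{-8}\}$.
\item If $x\in S_\delta$ and $\big|\log\|g(x)\|\big|\leq(\log Q)/(50Q)$, then $g(x)\in S_{1/Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
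Throughout, $Q$ is large in terms of $n$. Fix $N\equiv1\pmod4$ with $Q^7\leq N\leq2Q^7$.

Suppose that $\log p(s)$ is a piecewise linear function of $\log s$ with slopes in $[-2,2]$. We \emph{smooth} $p$ by convolving this function with a fixed smooth even probability density supported in $[-\log2,\log2]$. This changes $p$ by a factor of at most $4$, and only within a factor $2$ of a corner. It does not enlarge the range of slopes, and afterwards $|p'|\leq2p/s$ and $|p''|\leq Cp/s^2$.

\emph{Step 1: folding on both sides of a hyperplane.} Let $\nu$ be the smoothing of $\min\{1,8\max\{s,Q\}/N\}$, and let $\Phi(y)=\nu(|y|)y$. This maps $\Hp$ onto itself. The singular values of $\Phi'$ lie in $[\nu,2\nu]$ and $|\Phi''|\leq C\nu/Q$, so Lemma \ref{lem:trans} gives a map $G_1$. Define $G=F$ on $\Hp$, and $G(x)=\overline{G_1(\bar x)}$ for $x_n\leq0$.

Then $G$ is $C$-quasiregular with $\ell(G')\geq1/C$. It is the identity on $\Hp\cap B(0,\rho)$, and also on $B(0,Q^{-7})$ because $\nu(0)=8Q/N$. For $|x|\geq N/4$ we have $G(\bar x)=\overline{G(x)}$.

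If $x_n<0$ and $|x|\geq Q^{-4}$, then $\bar x=\Phi(y)$ with $|y|\geq Q$. So $\nu(|y|)\leq|x|/Q$ and $y_n\geq Q|x_n|/|x|$. Almost everywhere in this region, therefore,
\begin{equation}\label{eq:fine}
|G(x)-x|\leq C\,\frac{|x|}Q\,\ell(G'(x)),\qquad\ell(G'(x))\geq C^{-1}e^{Q|x_n|/|x|}.
\end{equation}

\emph{Step 2: the tube.} Let $p$ be the smoothing of the function equal to
\[Q^3,\qquad Q^{-3}s^{-2},\qquad(Qs)^{-1},\qquad1\]
on $(0,Q^{-3}]$, $[Q^{-3},Q^{-2}]$, $[Q^{-2},Q^{-1}]$ and $[Q^{-1},\infty)$ respectively. Put $p(s)=Q^3$ for $s\leq0$, and let $b(s)=\int_0^sp$ and $b_0=b(Q^{-3/2})$. Then $1/2\leq b_0\leq b(2/Q)\leq9$, and
\begin{equation}\label{eq:waist}
sp(s)=1/Q,\qquad b(s)=b_0+Q^{-1}\log(sQ^{3/2})\qquad\big(2Q^{-2}\leq s\leq Q^{-1}/2\big).
\end{equation}

Choose a smooth function $\varphi(r)$, vanishing for $r\leq Q^{-4}$, with $0\leq\varphi'\leq1/2$ and $|\varphi''|\leq C/r$. We require $\varphi'=1/2$ on $[2Q^{-4},\rho/2]$ and $\varphi'=0$ on $[3\rho/4,\infty)$. On the cone $\mathcal K=\{x_n\geq-|x|/10\}$, for $r=|x|\leq\rho$, define
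\[h(x)=(p(s)\hat x,\ b(s)),\qquad s=x_n+\varphi(r).\]
For $r\leq4Q^{-4}$ we have $p(s)=Q^3$, and $h(x)=Q^3x$ when $r\leq Q^{-4}$. For $4Q^{-4}\leq r\leq\rho$ we have $\varphi(r)\geq r/5$, so $r/10\leq s\leq3r/2$. For $3\rho/4\leq r\leq\rho$ we get
\[h(x)=x+\beta e_n,\qquad\beta=\varphi(\rho)+b(2/Q)-2/Q\in[b_0+\rho/6,\,10].\]
We use this last formula for $r\geq\rho$ as well.

The map $x\mapsto(\hat x,s)$ has derivative within $1/2$ of the identity. The derivative of $(\hat x,s)\mapsto h$ is $p(s)$ times a shear by the vector $\hat xp'(s)/p(s)$, which has length at most $20$. Hence on $\mathcal K$,
\begin{equation}\label{eq:h}
\det h'>0,\qquad|h'|\leq C\ell(h'),\qquad|h''|\leq C\ell(h')/r,
\end{equation}
and $h''=0$ unless $Q^{-4}\leq r\leq\rho$.

\emph{Step 3: combining the two maps.} Let $\pi:\R^n\to\mathcal K$ be a $C$-Lipschitz retraction with $|\pi(x)|=|x|$. For example, if $\theta_0$ is the opening angle of $\mathcal K$, change the angle to $e_n$ by the decreasing affine map $[\theta_0,180^\circ]\to[0,\theta_0]$. Put
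\[g_1=h\circ\pi+(h'\circ\pi)(G-\pi).\]
On differentiating, two terms cancel and leave
\[g_1'=(h'\circ\pi)\,G'+(h''\circ\pi)(\pi'\,\cdot\,,\,G-\pi).\]
The second term vanishes almost everywhere unless $x_n<0$ and $Q^{-4}\leq|x|\leq\rho$. There we use \eqref{eq:fine}, noting that $\pi(x)\neq x$ only if $|x_n|>|x|/10$, to obtain
\[|G(x)-\pi(x)|\leq C|x|\big(Q^{-1}+e^{-Q/10}\big)\ell(G'(x)).\]
By \eqref{eq:h} and \eqref{eq:pert}, $g_1$ is $C$-quasiregular. It equals $Q^3x$ on $B(0,Q^{-7})$, equals $h$ on $\Hp\cap B(0,\rho)$, and equals $G+\beta e_n$ outside $B(0,\rho)$.

\emph{Step 4: closing up to a power map.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. On the beam $\mathcal B=\{|\hat x|_\infty\leq N\}$ put
\[g_2(x)=g_1(x)-\chi(|x|/N)\,\beta e_n-\chi(|x_n|/N)\,R^\pm(\hat x),\]
where $R^+=R$ is used for $x_n\geq0$ and $R^-=\overline R$ for $x_n<0$. The first correction has derivative $O(1/N)$, and is supported where $\ell(g_1')\geq1/C$. The second has derivative $O(1)$, and is supported where $\ell(g_1')\geq e^{N/2}/C$. So $g_2$ is $C$-quasiregular.

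We have $g_2=Z$ for $x_n\geq N$, and $g_2(\bar x)=\overline{g_2(x)}$ for $|x|\geq N$. By Lemma \ref{lem:model}(iv), the last coordinate of $g_2$ vanishes on $\partial\mathcal B$. Hence $g_2(\bar x)=g_2(x)$ there.

We need a quasiconformal homeomorphism $\Sigma$ of $\{y\in\Hp:|\hat y|_\infty\leq1\}$ onto $\Hp$ which is the identity near $0$ and equals $Z$ for $y_n\geq1$; compare \cite{BE}. Take a piecewise linear homeomorphism $(U_1,U_2)$ of $[0,1]^2$ onto the triangle with vertices $(0,0)$, $(e,0)$, $(0,e)$ which is the identity near the origin and sends $(q,1)$ to $e(q,1-q)$. It maps the left side to the vertical side. For $y_n\leq1$ and $q=|\hat y|_\infty$, put
\[\Sigma(y)=\big(U_1(q,y_n)\,\hat y/q,\ U_2(q,y_n)\big).\]
This is bi-Lipschitz, because $U_1$ is comparable to $q$, and it preserves the axis. It follows that for each $\delta_0>0$ there is $\delta>0$ with $\Sigma^{-1}(S_\delta)\subset\{|\hat y|_\infty\leq\delta_0y_n\}$.

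For $x\in\mathcal B\cap\Hp$ and $X=N\Sigma(x/N)$, define
\[g(X)=g_2(x)/b_0,\qquad g(\bar X)=g_2(\bar x)/b_0.\]
If $X\in\partial\Hp$, then $x=\bar x$ or $x\in\partial\mathcal B$, so the two formulas agree. Thus $g$ is locally Lipschitz and $C$-quasiregular. It equals $Q^3X/b_0$ on $B(0,Q^{-7})$, and $P_N(X/N)/b_0$ for $\|X\|\geq eN$. This proves (i).

\emph{Step 5: the image of the cone.} If $x\in\mathcal B$, $x_n\geq1$ and $|\hat x|_\infty\leq x_n$, then $\|g_2(x)\|\geq e^{x_n}-C(1+x_n)$ by Lemma \ref{lem:model}(iii). Fix $t^*=t^*(n)\geq4$ such that this is at least $10$ for $x_n\geq t^*$, and take the $\delta$ corresponding to $\delta_0=1/t^*$. Let $X\in S_\delta$, so that $|\hat x|_\infty\leq x_n/t^*$.

Suppose first that $|x|\geq\rho$. If $x_n\leq t^*$, then $|\hat x|_\infty\leq1$ and $g_2(x)=F(x)+\beta e_n$, with $F_n(x)\geq0$. So, whether or not $x_n\leq t^*$, we have $\|g_2(x)\|\geq b_0+\rho/6$. At such points (ii) holds and the hypothesis of (iii) fails.

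Now let $|x|<\rho$. Then $g_2(x)=h(x)$, $x_n\leq s$ and $|\hat x|_\infty\leq s/4$. Since $p\geq p(s)/4$ on $[s,2s]$,
\[b(s)\leq\|h(x)\|\leq b(s)+sp(s)/4\leq b(2s).\]
If $\|x\|\geq2Q^{-8}$, then $s\geq Q^{-8}$ and $\|h(x)\|\geq Q^{-5}$. For smaller $x$ the map is linear. This proves (ii).

The hypothesis of (iii) implies $\big|\|h(x)\|-b_0\big|\leq(\log Q)/(4Q)$. By the last display and \eqref{eq:waist}, this forces $Q^{-7/4}/2\leq s\leq Q^{-5/4}$. Hence $p(s)|\hat x|_\infty\leq1/(4Q)$, while $b(s)\geq1/2$. So $h(x)\in S_{1/Q}$, which proves (iii).
\end{proof}

Next we insert zeros in a prescribed direction.

\begin{lemma}\label{lem:zeros}
There is $N^*=N^*(n)$ such that, for all large $Q$ and all $\xi\in S^{n-1}$, there are an odd $N\in[Q,Q^9]$, a $C$-quasiregular map $u:\R^n\to\R^n$ and a compact set $B\subset\{Q^{-10}<\|x\|<Q^{10}\}$ with the following properties.
\begin{enumerate}[(i)]
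\item Property (i) of Lemma \ref{lem:block} holds for $u$, with $10$ in place of $8$.
\item Let $\kappa$ be the value of $\|u\|$ on $\{\|x\|=Q^{-10}\}$. Then $\|u(x)\|\geq\kappa$ for $x\in S_\delta\setminus B$ with $\|x\|\geq Q^{-10}$, and $u(B)\supset\{\|z\|<\kappa\}$.
\item If $x\in S_\delta$ and $\big|\log\|u(x)\|\big|\leq(\log Q)/(50Q)$, then $u(x)\in S_{N^*/Q}$.
\item $\sup_{x\in B}|\sigma(x)-\xi|\to0$ as $Q\to\infty$, uniformly in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ and $N^*$ be the map and the integer of Lemma \ref{lem:block} for $Q=Q^*$. As $q$ is proper, has degree greater than $1$ and is injective near $0$, its zeros other than $0$ form a non-empty finite set. After precomposing with a diffeomorphism equal to the identity near $0$ and $\infty$, we may assume that they lie on the positive $x_n$-axis.

Let $\tau_\xi$ be a $C$-bi-Lipschitz map which rotates each sphere $S(0,r)$, is the identity outside a fixed ring, and on a smaller fixed ring containing these zeros is a rotation taking $\xi$ to $e_n$. With $g$ from Lemma \ref{lem:block}, put
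\[u(x)=P_{N^*}(g(x))\quad(\|x\|\geq Q^{-8}),\qquad u(x)=c\,q(\tau_\xi(Q^9x))\quad(\|x\|\leq Q^{-8}).\]
On $\{\|x\|=Q^{-8}\}$ both expressions are positive multiples of $P_{N^*}$, and we choose $c>0$ to make them agree. By the maximum principle, $\|u\|\leq1/e$ for $\|x\|\leq Q^{-8}$. Properties (i) and (iii) follow, with $N$ equal to $N^*$ times the integer belonging to $g$.

Let $B=\{x:Q^{-10}<\|x\|\leq Q^{-8},\ \|u(x)\|\leq\kappa\}$. For $x\in B$, the point $y=\tau_\xi(Q^9x)$ lies outside a fixed neighbourhood of $0$ and satisfies $\|q(y)\|\leq C/Q$. So $B$ is compact, and $y$ approaches the other zeros of $q$ as $Q\to\infty$. This gives (iv). The first part of (ii) follows from Lemma \ref{lem:block}(ii). Finally, $B$ contains a component of $\{\|u\|<\kappa\}$, and $u$ maps it properly, hence surjectively, to $\{\|z\|<\kappa\}$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:3}]
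We may conjugate by $x\mapsto|x|A(\sigma(x))$, where $A$ is a M\"obius map of $S^{n-1}$. Since $E$ is a proper subset with non-empty interior, we may therefore assume that
\[S^{n-1}\setminus S_\delta\subset E,\qquad E\cap S_{2\delta_1}=\emptyset\]
for some $\delta_1\in(0,\delta/2)$. Choose $\xi_j\in E$, $j\geq0$, so that every point of $E$ is the limit of a subsequence.

Fix a large $Q_0>N^*/\delta_1$ and let $m_0=1$. Given $m_j$, put $Q_j=Q_0m_j$, let $u_j,N_j,B_j$ be given by Lemma \ref{lem:zeros} for $(Q_j,\xi_j)$, and put $m_{j+1}=m_jN_j$. For large $Q_0$, all the sets $B_j$ miss $S_{\delta_1}$. Write
\[l_j=10\log Q_j,\qquad\alpha=5000Q_0,\qquad\phi(x)=\|x\|^{\alpha-1}x.\]
Since $Q_{j+1}\leq Q_j^{10}$, we have
\begin{equation}\label{eq:alpha}
\frac{l_{j+1}}{\alpha m_j}\leq\frac{\log Q_j}{50Q_j}<1.
\end{equation}

For real numbers $t_j$ to be chosen, define
\[f_j(x)=e^{t_{j+1}}\,\phi\big(P_{m_j}(u_j(e^{-t_j}x))\big),\]
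\[\mathcal Z_j=\{x:|\log\|x\|-t_j|\leq l_j\},\qquad\mathcal G_j=\{x:t_j+l_j<\log\|x\|<t_{j+1}-l_{j+1}\}.\]
The maps $f_j$ have uniformly bounded dilatation. Take $t_0=0$, and take $t_1$ so large that $\mathcal G_0\neq\emptyset$ and $\log\|f_0\|>l_0$ on the inner boundary of $\mathcal Z_0$.

Suppose that $t_j,t_{j+1}$ have been chosen, with $\mathcal G_j\neq\emptyset$. On $\overline{\mathcal G_j}$, both $f_j$ and $f_{j+1}$ are positive multiples of $\phi\circ P_{m_{j+1}}$. We choose $t_{j+2}$ so that they coincide. By Lemma \ref{lem:zeros}(i), on $\overline{\mathcal G_j}$ we then have
\[t_{j+1}+\alpha m_j\leq\log\|f_j\|\leq t_{j+2}-\alpha m_{j+1}.\]
By \eqref{eq:alpha}, this shows that
\begin{equation}\label{eq:gaps}
f_j(\overline{\mathcal G_j})\subset\mathcal G_{j+1}.
\end{equation}
In particular, $\mathcal G_{j+1}\neq\emptyset$ and the induction continues. Also $t_j\to\infty$.

Define $f=f_j$ on $\mathcal Z_j\cup\mathcal G_j$, and $f=f_0$ for $\|x\|\leq e^{-l_0}$. This map is quasiregular. It has a zero in each set $\widetilde B_j=e^{t_j}B_j\subset\mathcal Z_j$, so it is of transcendental-type. Consider the open set
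\[W=S_{\delta_1}\cup\bigcup_j\mathcal G_j\cup\Big(\{x\in S_\delta:\|x\|>e^{-l_0}\}\setminus\bigcup_j\widetilde B_j\Big).\]
We claim that $f(W)\subset W$. For the rings $\mathcal G_j$ this is \eqref{eq:gaps}. For $\|x\|\leq e^{-l_0}$, the map $f$ is a positive multiple of $\phi$, which preserves $S_{\delta_1}$.

It remains to consider $x\in(S_\delta\cap\mathcal Z_j)\setminus\widetilde B_j$. By Lemma \ref{lem:zeros}(ii) and the maximum principle, $\|f(x)\|$ lies between the values of $\|f\|$ on the two boundary components of $\mathcal Z_j$. By \eqref{eq:gaps} and the choice of $t_1$, it follows that
\[f(x)\in\mathcal G_j\cup\mathcal Z_{j+1}\cup\mathcal G_{j+1}.\]
If $f(x)\in\mathcal Z_{j+1}$, then $\alpha m_j\big|\log\|u_j(e^{-t_j}x)\|\big|\leq l_{j+1}$. By \eqref{eq:alpha} and Lemma \ref{lem:zeros}(iii), we get $u_j(e^{-t_j}x)\in S_{N^*/Q_j}$. Hence $f(x)\in S_{N^*/Q_0}\subset S_{\delta_1}$, and the claim is proved.

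Since $W$ is not dense, $W\subset QF(f)$. So, apart from a bounded set, $J(f)$ lies in the union of $\R^n\setminus S_\delta$ and the sets $\widetilde B_j$. By Lemma \ref{lem:zeros}(iv), $L(f)\subset E$. Conversely, by Lemma \ref{lem:zeros}(ii) and \eqref{eq:gaps}, the sets $f(\widetilde B_j)$ contain balls about $0$ whose radii tend to infinity. So $\widetilde B_j$ meets $J(f)$ for large $j$, and $L(f)=E$.

The connected set $S_{\delta_1}\cup\bigcup_j\mathcal G_j$ lies in a component $U$ of $QF(f)$. This component is unbounded, and it is hollow because $\mathcal G_j$ surrounds Julia points for large $j$. By Proposition \ref{prop:hollow}, $\mu_f=0$.

Finally, $A(f)$ has an unbounded component, which must meet some $\mathcal G_j\subset U$. On the other hand, the points of $S_{\delta_1}\subset U$ near $0$ tend to $0$ under iteration, since $\alpha>1$. Therefore $U$ meets $\partial A(f)$, and $J(f)\neq\partial A(f)$.
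\end{proof}

\end{document}
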